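\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\half}{\tfrac12}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)_r}
\begin{document}

\title[Dirichlet $L$-functions of fixed order]{Low-lying zeros and central values of Dirichlet $L$-functions of arbitrary fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $r\ge3$. We study the $L$-functions of Dirichlet characters of order $r$ whose conductors have no large prime factor. Without any unproved hypothesis, we verify the Katz--Sarnak prediction for their one level density in the range $(-1,1)$, which is the range given by the generalized Riemann hypothesis, and we prove a corresponding result for all $n$-level densities. We also bound the second moment with essentially Lindel\"of strength, and deduce that $L(\frac12,\chi)\neq0$ for $\gg X^{1-\epsilon}$ characters of order $r$ and conductor at most $X$.
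\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to N. Katz and P. Sarnak \cite{KS}, the zeros near the central point in a family of $L$-functions should behave like the eigenvalues near $1$ of a large random matrix from a classical compact group. For restricted test functions this is known in many cases, among them quadratic characters \cite{OS,Ru}, all Dirichlet characters \cite{HR,DPR} and holomorphic cusp forms \cite{ILS}. The present paper concerns Dirichlet characters of a fixed order $r\ge3$, for which the group should be the unitary group.

Let $\chi$ be a primitive character of conductor $q_\chi\in(X,2X]$. Write the non-trivial zeros of $L(s,\chi)$, with multiplicity, as $\half+i\gamma_{\chi,j}$, and put $\tilde\gamma_{\chi,j}=\gamma_{\chi,j}\log X/(2\pi)$. The generalized Riemann hypothesis (GRH) is not assumed, so these numbers may be complex. By a \emph{test function} we mean an even Schwartz function $\phi$ whose Fourier transform $\hat\phi$ has compact support. Such a function is entire. We set
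\[
S(\chi,\phi)=\sum_j\phi(\tilde\gamma_{\chi,j}),\qquad
S_n(\chi;\phi_1,\dots,\phi_n)=\sum_{j_1,\dots,j_n\ \mathrm{distinct}}\ \prod_{i=1}^n\phi_i(\tilde\gamma_{\chi,j_i}).
\]
The $n$-level density of the unitary group is
\[
W_U^{(n)}(x_1,\dots,x_n)=\det\left(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\right)_{1\le i,j\le n}.
\]

P. Gao and L. Zhao \cite{GZ} proved that the average of $S(\chi,\phi)$ over cubic or quartic characters tends to $\int\phi$ if $\hat\phi$ is supported in $(-3/7,3/7)$. They ended their paper with two problems. One is to widen the support by finding an analogue of M. Jutila's mean value estimate for quadratic characters \cite{J2}. The other is to treat orders larger than $4$. Under GRH one reaches the range $(-1,1)$; see P. J. Cho and J. Park \cite{CP}. We know of no larger range over $\Q$ for any $r\ge3$, even conditionally.

As for central values, S. Baier and M. P. Young \cite{BY} showed that $L(\half,\chi)\ne0$ for $\gg X^{6/7-\epsilon}$ cubic characters of conductor at most $X$, and GRH gives a positive proportion for $r=3,4$ \cite{GZ2}. Much more is known for Hecke characters over a field containing enough roots of unity \cite{BGL,DG,DFDS,CFD,DIPP,dF}, where reciprocity and Poisson summation over the family are effective. Over $\Q$, summing $\chi(m)$ over the family leads to an $L$-function of degree $\varphi(r)$ and conductor about $m^{\varphi(r)}$. For general $r$ this gives information only when $m$ is a small power of $X$, as in the work of P. D. T. A. Elliott \cite{El}.

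We address both problems of \cite{GZ} for conductors free of large primes. Fix $r\ge3$. Let $\cG$ be the set of characters $\chi=\prod_{p\mid q}\chi_p$, where $q$ is square-free and each $\chi_p$ is a character modulo $p$ of order exactly $r$. We allow $q=1$. All other members of $\cG$ are primitive of order $r$. If $r$ is prime, they are all the primitive characters of order $r$ with conductor prime to $r$. For $0<\eta\le1$, our family is
\[
\cF=\cF(X,\eta)=\{\chi\in\cG:\ X<q_\chi\le2X,\ \ p\mid q_\chi\Rightarrow p\le X^\eta\}.
\]
For fixed $\eta$ it contains a positive proportion of the members of $\cG$ with conductor in $(X,2X]$; see Lemma \ref{count}. All of the following results are unconditional.

\begin{theorem}\label{nlevel}
Let $r\ge3$ and $0<\sigma<1$. There is $\eta_1=\eta_1(r,\sigma)>0$ with the following property. Fix $0<\eta\le\eta_1$ and $n\ge1$. Let $\phi_1,\dots,\phi_n$ be test functions, with $\hat\phi_i$ supported in $[-\sigma_i,\sigma_i]$ and $\sigma_1+\dots+\sigma_n\le\sigma$. Then
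\[
\frac1{\#\cF}\sum_{\chi\in\cF}S_n(\chi;\phi_1,\dots,\phi_n)
=\int_{\R^n}\prod_{i=1}^n\phi_i(x_i)\,W_U^{(n)}(x)\dif x+O\left(\frac{\log\log X}{\log X}\right).
\]
\end{theorem}

When $n=1$, a single family serves for the whole range.

\begin{theorem}\label{onelevel}
Let $r\ge3$. There is $\eta_0=\eta_0(r)>0$ such that, for fixed $0<\eta\le\eta_0$ and every test function $\phi$ with $\hat\phi$ supported in $(-1,1)$,
\[
\frac1{\#\cF}\sum_{\chi\in\cF}S(\chi,\phi)=\int_\R\phi(x)\dif x+O\left(\frac{\log\log X}{\log X}\right).
\]
\end{theorem}

The same estimates apply to central values.

\begin{theorem}\label{second}
Let $r\ge3$ and $0<\eta\le1$. Then
\[
\sum_{\chi\in\cF(X,\eta)}|L(\half,\chi)|^2\ll_{r,\eta}X^{1+6\eta}.
\]
\end{theorem}

\begin{theorem}\label{nonvan}
Let $r\ge3$ and $\epsilon>0$. For large $X$, there are $\gg_{r,\epsilon}X^{1-\epsilon}$ primitive Dirichlet characters $\chi$ of order $r$ and conductor at most $X$ with $L(\half,\chi)\ne0$.
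\end{theorem}

Here is an outline of the proofs. A member of $\cF$ is a quotient $\chi\overline{\chi'}$ of two characters of conductor at most $K$, with $K$ close to $X^{1/2}$. The mean square of a Dirichlet polynomial over all such quotients can only grow if its coefficients are replaced by a majorant. We may thus take the coefficients smooth, and shorten the sum by the functional equation. This combination is due to Jutila \cite{J1} and D. R. Heath-Brown \cite{HB1}, who used it for double zeta sums. Positivity for quotients of characters of fixed order was recently used by Y. Lamzouri \cite{La} to find large values of $L$-functions.

The analogue of Heath-Brown's bound would lose a factor $K^{1/4}$. Our main observation is that the loss can be avoided because the family is self-similar. If we freeze a small factor of each character, what remains is a family of the same kind at a smaller scale. Freezing and shortening in turn, we obtain a bound of Lindel\"of strength by induction (Proposition \ref{quot}). The induction recalls that in Heath-Brown's quadratic large sieve \cite{HB2}, but uses no reciprocity law. A third factor of the conductor then supplies a small extra saving, and we arrive at a mean value estimate of the kind sought in \cite{GZ} (Proposition \ref{mean}). This gives Theorem \ref{nlevel}. For Theorems \ref{onelevel} and \ref{nonvan} we also need cancellation among the Gauss sums of the quotients. That idea comes from the large sieve for cubic characters in \cite{BY}, and here any power saving is enough.

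\subsection{Notations}
We write $e(z)=e^{2\pi iz}$ and $\hat\phi(u)=\int\phi(x)e(-xu)\dif x$. Implied constants may depend on $r$, $\eta$, $\sigma$, $\epsilon$ and the test functions, and $X$ is large. Products of characters are taken pointwise, so they may be imprimitive. The letters $M,M_1,M_2$ run over $1,2,4,8,\dots$. We put $Y=X^\eta$ and
\[
\cG(K)=\{\chi\in\cG:q_\chi\le K\},\qquad
\cS(K)=\{\chi\in\cG(K):p\mid q_\chi\Rightarrow p\le Y\}.
\]
Both sets are closed under complex conjugation.

\section{Preliminaries}

\subsection{The Explicit Formula}

\begin{lemma}\label{explicit}
Let $\phi$ be a test function. There are $c,c'=O(1)$, depending only on $\phi$ and $X$, such that for all $\chi\in\cF$,
\begin{align*}
S(\chi,\phi)={}&\hat\phi(0)+\frac{\hat\phi(0)\log(q_\chi/X)+c+c'\chi(-1)}{\log X}\\
&-\sum_m\frac{\Lambda(m)}{\sqrt m\,\log X}\,\hat\phi\left(\frac{\log m}{\log X}\right)\big(\chi(m)+\overline\chi(m)\big).
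\end{align*}
\end{lemma}

\begin{proof}
This is Weil's formula \cite[Theorem 5.12]{IK}. The conductor and the gamma factor contribute
\[
\frac1{\log X}\int_\R\phi(x)\left(\log\frac{q_\chi}\pi+\Re\frac{\Gamma'}{\Gamma}\Big(\frac{2-\chi(-1)}4+\frac{\pi ix}{\log X}\Big)\right)\dif x,
\]
which has the stated form.
\end{proof}

\subsection{Primitive Dirichlet characters of order $r$}

Let $F=\Q(e(1/r))$, of degree $\kappa=\varphi(r)\ge2$. A prime $p$ carries characters of order $r$ exactly when $p\equiv1\pmod r$. It then splits into $\kappa$ primes $\mathfrak p$ of $F$, and these characters are the $\kappa$ residue symbols $a\mapsto\leg a{\mathfrak p}$. So $\cG$ consists of the characters
\[
\chi_\fk(a)=\leg a\fk,\qquad q_{\chi_\fk}=\Nm\fk,
\]
each occurring once, where $\fk$ runs over the integral ideals whose norm is a square-free product of primes $p\equiv1\pmod r$.

\begin{lemma}\label{count}
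We have $\#\cG(K)\asymp K$ for $K\ge1$, and $\#\cF(X,\eta)\asymp X$.
\end{lemma}

\begin{proof}
We have
\[
\sum_{\chi\in\cG}q_\chi^{-s}=\prod_{p\equiv1\ (\mathrm{mod}\ r)}(1+\kappa p^{-s})=\zeta_F(s)H(s),
\]
where $H$ converges absolutely for $\Re s>1/2$ and $H(1)>0$. Hence $\#\cG(K)\sim cK$ for some $c>0$.

For the lower bound on $\#\cF$, take an integer $k\ge2/\eta$ and put $\theta=1/(2k^2)$. Choose $\xi\in\cG(X^\theta)$, primes $p_1<\dots<p_{k-1}$ in $(X^{1/k-\theta},X^{1/k}]$ and a prime $p_k\in(U,2U]$, all congruent to $1$ modulo $r$, where
\[
U=X/(q_\xi p_1\cdots p_{k-1})\in[X^{1/k},X^{3/(2k)}].
\]
Each choice gives members of $\cF$ of conductor $q_\xi p_1\cdots p_k$, and different choices give different members. By the prime number theorem in progressions, the number of choices is $\gg(X/\log X)\sum_\xi q_\xi^{-1}\gg X$.
\end{proof}

We use the following facts from Kummer theory and Artin reciprocity. For a positive integer $a$, the map $\fk\mapsto\leg a\fk$ is a ray class character of $F$ modulo $r^3\prod_{p\mid a}p$. It is principal only if $a$ is an $r$-th power in $F$. In that case $r\mid v_p(a)$ for every $p\nmid r$, as such $p$ are unramified in $F$.

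\subsection{Mean values of Hecke characters}

The P\'olya--Vinogradov inequality of E. Landau \cite{Lan} says that a primitive non-principal ray class character $\Psi$ of $F$ of conductor $\mathfrak f$ satisfies
\[
\sum_{\Nm\fk\le x}\Psi(\fk)\ll(\Nm\mathfrak f)^{1/(\kappa+1)}(\log2\Nm\mathfrak f)^\kappa\,x^{1-2/(\kappa+1)}.
\]
By M\"obius inversion, the sum is $\ll\Nm\mathfrak m\cdot x^{1-2/(\kappa+1)}$ for any non-principal $\Psi$ modulo $\mathfrak m$. As in \cite{El}, this gives a weak large sieve.

\begin{lemma}\label{hecke}
Let $T,Z\ge2$ and let $j\ge1$ be an integer with $Z^j\ge T^{3\kappa}$. Let $\Psi_1,\dots,\Psi_R$, with $R\le T$, be ray class characters of $F$ to moduli of norm at most $T$, induced by distinct primitive characters. If $|\beta(\fk)|\le1$, then
\[
\sum_{i\le R}\Big|\sum_{\Nm\fk\le Z}\beta(\fk)\Psi_i(\fk)\Big|^{2j}\ll_jZ^{2j}(\log Z)^{j^2-1}.
\]
\end{lemma}

\begin{proof}
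Put $x=Z^j$. The $j$-th power of the inner sum is $\sum_{\Nm\fk\le x}b(\fk)\Psi_i(\fk)$, where $|b|$ is at most the $j$-fold divisor function. Thus $\sum|b(\fk)|^2\ll x(\log Z)^{j^2-1}$. By duality, the left side is at most $\sum|b(\fk)|^2$ times
\[
\max_i\sum_{i'\le R}\Big|\sum_{\Nm\fk\le x}\Psi_i\overline{\Psi_{i'}}(\fk)\Big|\ll x+T^3x^{1-2/(\kappa+1)}\ll x.\qedhere
\]
\end{proof}

For the rest of the paper, fix an integer $C=C(r)$ such that $(r^3N)^{3\kappa^2}\le N^C$ for all $N\ge2$, and put
\[
\delta=1/(6C).
\]
Call two pairs of positive integers $(a,b)$ and $(a',b')$ \emph{equivalent} if $v_p(a/b)\equiv v_p(a'/b')\pmod r$ for all $p\nmid r$.

\begin{lemma}\label{weak}
Let $N,Z\ge2$ and $Z^j\ge N^C$. Let $\cR$ be a set of mutually inequivalent pairs $(a,b)$ with $ab\le N$. If $|\beta(\chi)|\le1$, then
\[
\sum_{(a,b)\in\cR}\Big|\sum_{\chi\in\cG(Z)}\beta(\chi)\chi(a)\overline\chi(b)\Big|^{2j}\ll_jZ^{2j}(\log Z)^{j^2-1}.
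\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{hecke}, with $T=(r^3N)^\kappa$, to the characters $\fk\mapsto\leg{ab^{r-1}}\fk$ modulo $r^3ab$.
\end{proof}

\begin{lemma}\label{bilinear}
If $K\ge1$ and $|\beta|,|\beta'|\le1$, then
\[
\sum_{\chi,\chi'\in\cG(K)}\beta(\chi)\beta'(\chi')\,\chi(q_{\chi'})\overline{\chi'}(q_\chi)\ll K^{2-2\delta}.
\]
\end{lemma}

\begin{proof}
We may assume $K\ge2$. For $\chi'=\chi_\fk$, the kernel is
\[
\Psi_\chi(\fk)=\chi(\Nm\fk)\overline{\leg{q_\chi}\fk},
\]
and $\Psi_\chi$ is a ray class character modulo $r^3q_\chi$. Replacing $\fk$ by its complex conjugate $\overline\fk$ preserves the norm and conjugates the residue symbol. Hence
\[
\Psi_\chi(\overline\fk)\,\overline{\Psi_\chi(\fk)}=\leg{q_\chi^2}\fk.
\]
Now $q_\chi$ is square-free and prime to $r$, and $r\ge3$. So the primitive character inducing $\Psi_\chi$ determines $q_\chi$.

Split $\cG(K)$ into $O(K^\epsilon)$ sets, in each of which the conductors are distinct. Apply Lemma \ref{hecke} to each set, with $T=(r^3K)^\kappa$, $Z=K$ and $j=C$. By H\"older's inequality in $\chi$, our sum is $\ll K^{1-1/(2C)}K^{1+\epsilon}$, which suffices.
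\end{proof}

\subsection{Reflection}

Fix a smooth function $W\ge0$, supported in $[1/2,2]$, with $\sum_MW(x/M)=1$ for $x\ge1$ and $W\le1$. For a Dirichlet character $\psi$ put
\[
T_M(\psi)=\sum_m\frac{\psi(m)}{\sqrt m}W\Big(\frac mM\Big).
\]
Trivially $T_M(\psi)\ll M^{1/2}$. If $\psi$ is non-principal modulo $Q$, then partial summation gives
\begin{equation}\label{dyadic}
T_M(\psi)\ll QM^{-1/2},\qquad L(\half,\psi)=\sum_MT_M(\psi).
\end{equation}

\begin{lemma}\label{reflect}
Let $\psi$ be non-principal modulo $Q$, not necessarily primitive. For $N\ge1$ and $A\ge1$,
\[
T_M(\psi)\ll_A\int_\R\Big|\sum_{m\le N}\frac{\psi(m)}{m^{1/2+it}}\Big|\frac{\dif t}{1+t^2}+N^{1/2}\Big(\frac Q{MN}\Big)^A.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be induced by the primitive character $\psi^*$ modulo $Q^*$. Then $L(\half+s,\psi)=\Theta(s)L(\half-s,\overline\psi)$, where $\Theta(s)$ is the corresponding factor for $\psi^*$ multiplied by
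\[
\prod_{p\mid Q,\ p\nmid Q^*}\frac{1-\psi^*(p)p^{-1/2-s}}{1-\overline{\psi^*}(p)p^{-1/2+s}}.
\]
Let $\Re s\le0$ and $z=\overline{\psi^*}(p)p^s$, so that $|z|\le1$. The factor at $p$ equals $z^{-1}(z-p^{-1/2})/(1-p^{-1/2}z)$, and has modulus at most $|z|^{-1}=p^{-\Re s}$. With Stirling's formula, we see that $\Theta(s)$ is holomorphic and $\ll_A(Q(1+|s|))^{-\Re s}$ for $-A\le\Re s\le0$.

If $\widetilde W$ is the Mellin transform of $W$, then
\[
T_M(\psi)=\frac1{2\pi i}\int_{(-A)}\widetilde W(s)M^s\Theta(s)\sum_m\frac{\overline\psi(m)}{m^{1/2-s}}\dif s.
\]
We estimate the terms $m>N$ on this line, and move the terms $m\le N$ to $\Re s=0$. The lemma follows from the rapid decay of $\widetilde W$.
\end{proof}

\subsection{Factoring the conductor}

A \emph{weight} is a function $w$ on $\cG$ with $|w|\le1$, such that $w(\chi\chi')=w(\chi)w(\chi')$ whenever $(q_\chi,q_{\chi'})=1$. For any integer $a$, the maps $\chi\mapsto\chi(a)$ and $\chi\mapsto\overline\chi(a)$ are weights, and a product of weights is a weight. Given a weight $w$, a number $X'\in(X,2X]$ and a function $G$ on Dirichlet characters, we write
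\[
\langle G\rangle=\frac1X\sum_{\chi\in\cF,\ q_\chi\le X'}w(\chi)G(\chi),\qquad
E(a,b)=\langle\chi(a)\overline\chi(b)\rangle.
\]
\emph{All our bounds for these quantities are uniform in $w$ and $X'$.}

\begin{lemma}\label{factor}
Let $U_0\ge1$, $U_1>1$ and $U_0U_1Y^2\le X$. Then $X\langle G\rangle$ is an integral of sums
\[
\sum_{\chi_0\in\cS(K_0)}\ \sum_{\chi_1\in\cS(K_1)}\ \sum_{\chi_2\in\cS(K_2)}\beta_0(\chi_0)\beta_1(\chi_1)\beta_2(\chi_2)\,G(\chi_0\chi_1\chi_2)
\]
against a complex measure of total variation $O(\log^6X)$. The measure, the $K_i$ and the $\beta_i$ do not depend on $G$. Moreover $|\beta_i|\le1$, $K_0K_1K_2\le16X$, and
\[
U_i\le K_i\le2U_iY\quad(i=0,1),\qquad\frac X{U_0U_1Y^2}\le K_2\le\frac{4X}{U_0U_1}.
\]
If $U_0=1$ then $K_0=1$.
\end{lemma}

\begin{proof}
List the primes dividing $q_\chi$ in decreasing order. Let $q_0$ be the shortest initial product which is at least $U_0$. Let $q_1$ be the shortest product of the next primes which is at least $U_1$, and let $q_2$ be the product of the rest. This factors $\chi$ as $\chi_0\chi_1\chi_2$, with $U_i\le q_i<U_iY$ for $i=0,1$. We place each $q_i$ in an interval $(K_i/2,K_i]$, with $K_i$ a power of $2$. There are $O(\log^3X)$ triples $(K_0,K_1,K_2)$ that occur, and they satisfy the stated bounds.

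Let $P^-$ and $P^+$ denote the least and greatest prime factor, with $P^-(1)=\lfloor Y\rfloor+1$ and $P^+(1)=1$. The triples $(\chi_0,\chi_1,\chi_2)$ that occur are described by conditions on the individual $\chi_i$, together with
\[
P^-(q_0)>P^+(q_1),\qquad P^-(q_1)>P^+(q_2),\qquad X<q_0q_1q_2\le X'.
\]
For integers $1\le u,v\le Y+1$, the indicator of $u>v$ is
\[
\int_0^1e(\alpha u)e(-\alpha v)\sum_{1\le h\le Y}e(-\alpha h)\dif\alpha,
\]
and the sum over $h$ has $L^1$ norm $O(\log X)$. On positive integers $q$, the indicator of $X<q\le X'$ agrees with a trapezoidal function of $\log q$ with slopes $O(X)$. It therefore equals $\int_\R f(t)q^{it}\dif t$ for some $f(t)\ll\min(1,|t|^{-1},Xt^{-2})$, and $\int|f|\ll\log X$. These formulas separate the variables. Finally, we absorb $w(\chi_i)$ into $\beta_i$.
\end{proof}

\section{Proof of Theorem \ref{nlevel}}

\subsection{Estimation over quotients of characters}

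\begin{proposition}\label{quot}
Let $J\ge1$ be an integer and $1\le K<Y^J$. Then, uniformly in $M$,
\[
\sum_{\substack{\chi,\chi'\in\cS(K)\\ \chi\ne\chi'}}|T_M(\chi\overline{\chi'})|^2\ll_JK^2Y^4.
\]
\end{proposition}

\begin{proof}
Define
\[
D(K,N)=\sum_{\chi,\chi'\in\cS(K)}\Big|\sum_{m\le N}\frac{\chi\overline{\chi'}(m)}{\sqrt m}\Big|^2
=\sum_{a,b\le N}\frac1{\sqrt{ab}}\Big|\sum_{\chi\in\cS(K)}\chi(a)\overline\chi(b)\Big|^2.
\]
The two expressions agree on opening the squares. The second shows that $D$ is non-decreasing in $N$. Opening the squares in the same way, we find for $|c_m|\le1$ and $|\beta(\chi)|\le1$ that
\begin{align}
\sum_{\chi,\chi'\in\cS(K)}\Big|\sum_{m\le N}\frac{c_m\,\chi\overline{\chi'}(m)}{\sqrt m}\Big|^2&\le D(K,N),\label{maj1}\\
\sum_{a,b\le N}\frac1{\sqrt{ab}}\Big|\sum_{\chi\in\cS(K)}\beta(\chi)\chi(a)\overline\chi(b)\Big|^2&\le D(K,N).\label{maj2}
\end{align}

We first show that, for $K<Y^J$ and all $M$,
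\begin{equation}\label{short}
\sum_{\chi\ne\chi'}|T_M(\chi\overline{\chi'})|^2\ll_JD(K,KY)+K^2.
\end{equation}
For $M\le KY/2$ this is a case of \eqref{maj1}. Let $M>KY/2$. Since $\chi$ and $\chi'$ are distinct and primitive, $\chi\overline{\chi'}$ is non-principal to a modulus $Q\le K^2$. Apply Lemma \ref{reflect} with $N=KY$ and $A=J+1$. We have $Q/(MN)\le2Y^{-2}$, so the last term in the lemma is $O_J(1)$. Then \eqref{short} follows from the Cauchy--Schwarz inequality and \eqref{maj1} with $c_m=m^{-it}$.

By \eqref{short}, it is enough to prove that
\begin{equation}\label{induct}
D(K,KY^3)\ll_JK^2Y^3(\log Y)^{4J}\qquad(1\le K<Y^J).
\end{equation}
We use induction on $J$, the case $J=0$ being vacuous. Let $J\ge1$ and $K<Y^J$.

Each $\chi\in\cS(K)$ with $q_\chi\ge Y$ can be written as $\chi_1\chi_2$, with $Y\le q_{\chi_1}<Y^2$ and $\chi_2\in\cS(K/q_{\chi_1})$. Fix one such factorization for each $\chi$. In the second expression for $D(K,KY)$, group the characters according to $\chi_1$, and apply Minkowski's inequality and \eqref{maj2}. The $O(\min(K,Y))$ characters with $q_\chi<Y$ are treated trivially. This gives
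\[
D(K,KY)^{1/2}\ll\min(K,Y)(KY)^{1/2}+\sum_{\substack{\chi_1\in\cS(K)\\ Y\le q_{\chi_1}<Y^2}}D(K/q_{\chi_1},KY)^{1/2}.
\]
The first term is at most $KY$. In the sum, $K/q_{\chi_1}<Y^{J-1}$ and $KY\le(K/q_{\chi_1})Y^3$, so the induction hypothesis applies. Also $\sum q_{\chi_1}^{-1}\ll\log Y$ by Lemma \ref{count}. Hence
\begin{equation}\label{freeze}
D(K,KY)\ll_JK^2Y^3(\log Y)^{4J-2}.
\end{equation}

The function $\sum_{M\le2KY^3}W(m/M)$ is non-negative, and equals $1$ for $m\le KY^3$. Inserting it in the second expression for $D$, we get
\begin{align*}
D(K,KY^3)&\le\sum_{\chi,\chi'\in\cS(K)}\Big|\sum_{M\le2KY^3}T_M(\chi\overline{\chi'})\Big|^2\\
&\ll_J(\log Y)^2\big(K\cdot KY^3+D(K,KY)+K^2\big).
\end{align*}
Here we used the trivial bound for the $O(K)$ terms with $\chi=\chi'$, and \eqref{short} for the others. Together with \eqref{freeze}, this proves \eqref{induct}.
\end{proof}

\begin{corollary}\label{ratio}
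If $1\le K<Y^J$ and $|\beta(\chi)|\le1$, then
\[
\sum_{ab\le K^2}\frac1{\sqrt{ab}}\Big|\sum_{\chi\in\cS(K)}\beta(\chi)\chi(a)\overline\chi(b)\Big|^2\ll_JK^2Y^5.
\]
\end{corollary}

\begin{proof}
Majorize the condition $ab\le K^2$ by $\sum_{M_1M_2\le4K^2}W(a/M_1)W(b/M_2)$ and open the square. The left side is at most
\[
\sum_{M_1M_2\le4K^2}\ \sum_{\chi,\chi'\in\cS(K)}|T_{M_1}(\chi\overline{\chi'})\,T_{M_2}(\chi\overline{\chi'})|.
\]
There are $O_J(\log^2Y)$ pairs $M_1,M_2$. For each of them, the terms $\chi=\chi'$ give $O(K\sqrt{M_1M_2})=O(K^2)$. The other terms give $O_J(K^2Y^4)$, by the Cauchy--Schwarz inequality and Proposition \ref{quot}.
\end{proof}

\subsection{Estimation of $E(a,b)$}

\begin{proposition}\label{mean}
Let $0<\sigma<1$. There is $\eta_1(r,\sigma)>0$ such that the following holds for $0<\eta\le\eta_1$. Let $2\le N\le X^\sigma$, and let $\cR$ be a set of pairs with $N/2<ab\le N$, at most $\nu$ of which lie in any one equivalence class. Then
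\[
\sum_{(a,b)\in\cR}\frac{|E(a,b)|}{\sqrt{ab}}\ll\big(\nu N^{-5/12}+Y^{-1}\big)\log^6X.
\]
\end{proposition}

\begin{proof}
Put $c=\sigma/(4C)$, $j=\lceil C/(1-\sigma)\rceil$ and $\eta_1=c/(240j)$. Apply Lemma \ref{factor} with $U_0=X^{1-\sigma}$ and $U_1=X^{\sigma/2}$. Then
\[
X^{1-\sigma}\le K_0\le2YX^{1-\sigma},\qquad X^{\sigma/4}\le K_1,K_2\le K:=4YX^{\sigma/2}.
\]
Write $B_i=B_i(a,b)=\sum_{\chi\in\cS(K_i)}\beta_i(\chi)\chi(a)\overline\chi(b)$, so that $B_i\ll K_i$. It suffices to show that
\begin{equation}\label{tri}
\sum_{(a,b)\in\cR}\frac{|B_0B_1B_2|}{\sqrt{ab}}\ll X\big(\nu N^{-5/12}+Y^{-1}\big).
\end{equation}
Note that $\cR$ is a union of $\nu$ sets of mutually inequivalent pairs.

Suppose that $N\le X^c$. Then $K_1,K_2\ge N^C$, so the case $j=1$ of Lemma \ref{weak} gives $\sum_\cR|B_i|^2\ll\nu K_i^2$ for $i=1,2$. The left side of \eqref{tri} is thus $\ll\nu K_0K_1K_2N^{-1/2}$, which is enough.

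Suppose that $N>X^c$. As $K_0^j\ge N^C$, Lemma \ref{weak} shows that the number of pairs in $\cR$ with $|B_0|>K_0Y^{-9}$ is
\[
\ll\nu Y^{18j}(\log X)^{j^2}\ll\nu N^{1/12}.
\]
By the trivial bound, these pairs contribute $O(\nu XN^{-5/12})$. For the remaining pairs we use the Cauchy--Schwarz inequality and Corollary \ref{ratio} with $J=\lceil2/\eta\rceil$, noting that $N\le K^2$. They contribute
\[
\ll K_0Y^{-9}\cdot K^2Y^5\ll XY^{-1}.\qedhere
\]
\end{proof}

\subsection{Moments of the sums over primes}

Let $g_1,\dots,g_k$ be fixed bounded functions on $[0,\infty)$, where $g_i$ vanishes beyond $\sigma_i$ and $\sum\sigma_i\le\sigma$. Let $e_i=\pm1$, read $\chi^{-1}$ as $\overline\chi$, and put
\[
P_i(\chi)=\sum_m\frac{\Lambda(m)}{\sqrt m\,\log X}\,g_i\Big(\frac{\log m}{\log X}\Big)\chi^{e_i}(m).
\]
Define
\[
\Delta=\sum\ \prod_{\{i,l\}}\ \sum_p\frac{\log^2p}{p\log^2X}\,g_i\Big(\frac{\log p}{\log X}\Big)g_l\Big(\frac{\log p}{\log X}\Big),
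\]
where the first sum runs over the partitions of $\{1,\dots,k\}$ into pairs $\{i,l\}$ with $e_i=-e_l$.

\begin{proposition}\label{moments}
If $0<\eta\le\eta_1(r,\sigma)$, then
\[
\langle P_1\cdots P_k-\Delta\rangle\ll\frac{\log\log X}{\log X}.
\]
\end{proposition}

\begin{proof}
Expand the product as a sum over tuples of prime powers $(m_1,\dots,m_k)$ with $m_1\cdots m_k\le X^\sigma$. By the \emph{mass} of a tuple, or of part of one, we mean the product of its factors $\Lambda(m_i)/(\sqrt{m_i}\log X)$. Call $i$ \emph{isolated} if $m_i$ is a prime dividing neither $r$ nor any other $m_l$. Let $I$ be the set of isolated indices.

Sort the other indices into blocks, according to the prime dividing $m_i$. A block of size one consists of a higher prime power or a prime factor of $r$. So by Mertens' estimate, the total mass of all blocks of a given size is $O(1)$. It follows that the tuples $(m_i)_{i\notin I}$ have total mass $O(1)$.

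\emph{Terms with $I\ne\emptyset$.} Fix $I$ and $(m_i)_{i\notin I}$, and absorb $\prod_{i\notin I}\chi^{e_i}(m_i)$ into the weight $w$. Let $a$ and $b$ be the products of the $m_i$ with $i\in I$ and with $e_i=1$ and $e_i=-1$ respectively. Each pair $(a,b)$ arises at most $k!$ times, with mass at most $(ab)^{-1/2}$. As $ab$ is square-free and prime to $r$, and $r\ge3$, distinct pairs are inequivalent.

Put $L=(\log X)^{20}$. By Proposition \ref{mean}, summed over dyadic ranges, the pairs with $ab>L$ contribute $O(1/\log X)$. For the pairs with $ab\le L$, Lemma \ref{weak} with $j=1$ and $Z=2X$ gives $\sum|E(a,b)|^2\ll1$. By the Cauchy--Schwarz inequality, they contribute
\[
\ll\Big(\sum_{p\le L}\frac{\log^2p}{p\log^2X}\Big)^{|I|/2}\ll\frac{\log\log X}{\log X}.
\]

\emph{Terms with $I=\emptyset$.} Apart from the blocks $(p^2)$ and $(p,p)$ with $p\nmid r$, all blocks together have mass $O(1/\log X)$. So we may assume that every block has one of these two shapes. It then contributes one of the factors $\chi(p^2)$, $\overline\chi(p^2)$ or $|\chi(p)|^2$.

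Suppose that some block contributes $\chi(p^2)$. Fix the other blocks and absorb them into $w$. The sum over $p$ is
\[
\ll\frac1{\log X}\sum_{p^2\le X,\ p\nmid r}\frac{\log p}p\,|E(p^2,1)|.
\]
The pairs $(p^2,1)$ are inequivalent. By Lemma \ref{weak} with $j=C$ and $Z=2X$, we have $|E(p^2,1)|\le1/\log X$ for all but $(\log X)^{O(1)}$ primes. Over any set of that many primes, $\sum(\log p)/p\ll\log\log X$. So these terms contribute $O(\log\log X/\log X)$. The factor $\overline\chi(p^2)$ is handled in the same way.

In the terms that remain, the blocks pair off indices of opposite signs. The product of character values is $1$ if none of the primes divides $q_\chi$, and $0$ otherwise. For each $\chi$, we may drop the conditions that the primes be distinct and not divide $rq_\chi$, at a cost of $O(1/\log X)$. This leaves $\Delta$.
\end{proof}

\subsection{Conclusion}

Insert Lemma \ref{explicit} into $\prod_{i\le n}S(\chi,\phi_i)$ and multiply out. Proposition \ref{moments} shows that $\langle P_1\cdots P_k\rangle\ll1$, uniformly in $X'$, for both $w=1$ and $w=\chi(-1)$. By partial summation in $q_\chi$, the terms involving the second summand of Lemma \ref{explicit} therefore have average $O(1/\log X)$. For the other terms we use Proposition \ref{moments} with $w=1$, $X'=2X$ and $g_i=\hat\phi_i$. Each sum over $p$ in $\Delta$ equals $\int_0^\infty u\hat\phi_i(u)\hat\phi_l(u)\dif u+O(1/\log X)$, and each pair admits two choices of signs. In view of Lemma \ref{count}, we obtain
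\begin{equation}\label{gauss}
\frac1{\#\cF}\sum_{\chi\in\cF}\prod_{i=1}^nS(\chi,\phi_i)=\mathfrak G+O\left(\frac{\log\log X}{\log X}\right),
\end{equation}
where
\[
\mathfrak G=\sum\ \prod_{\{i\}}\hat\phi_i(0)\prod_{\{i,l\}}\int_\R|u|\hat\phi_i(u)\hat\phi_l(u)\dif u,
\]
the sum running over the partitions of $\{1,\dots,n\}$ into singletons and pairs.

We compare this with random matrices, following C. P. Hughes and Z. Rudnick \cite{HR}. Let $A$ be Haar distributed in $U(N)$, with eigenvalues $e(x_j/N)$, where $-N/2<x_j\le N/2$. For every $B>0$, Poisson summation gives
\[
\sum_j\phi(x_j)=\hat\phi(0)+\frac1N\sum_{m\ne0}\hat\phi\Big(\frac mN\Big)\operatorname{Tr}A^m+O_B(N^{-B}).
\]
Suppose that $\sum ma_m\le N$ and $\sum mb_m\le N$. By the theorem of P. Diaconis and M. Shahshahani (see \cite[Theorem 2.1]{DE}), the mean of $\prod_{m\ge1}(\operatorname{Tr}A^m)^{a_m}(\operatorname{Tr}A^{-m})^{b_m}$ is $\prod m^{a_m}a_m!$ if $a_m=b_m$ for all $m$, and $0$ otherwise. Since $\sum\sigma_i<1$, it follows that the mean of $\prod_i\sum_j\phi_i(x_j)$ tends to $\mathfrak G$ as $N\to\infty$.

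On the other hand, the $k$-point correlation function of the $x_j$ is the determinant with kernel $\sin\pi(x-y)/(N\sin(\pi(x-y)/N))$. It is bounded by $1$ and tends pointwise to $W_U^{(k)}$. Writing $\phi_I=\prod_{i\in I}\phi_i$, we conclude that
\begin{equation}\label{part1}
\mathfrak G=\sum_{\{I_1,\dots,I_k\}}\int_{\R^k}\phi_{I_1}(x_1)\cdots\phi_{I_k}(x_k)\,W_U^{(k)}(x)\dif x,
\end{equation}
where the sum is over all partitions of $\{1,\dots,n\}$. Likewise
\begin{equation}\label{part2}
\prod_{i=1}^nS(\chi,\phi_i)=\sum_{\{I_1,\dots,I_k\}}S_k(\chi;\phi_{I_1},\dots,\phi_{I_k}).
\end{equation}
The functions $\phi_{I_1},\dots,\phi_{I_k}$ again satisfy the hypothesis of Theorem \ref{nlevel}. The theorem now follows from \eqref{gauss}, \eqref{part1} and \eqref{part2} by induction on $n$.

\section{Proof of Theorem \ref{onelevel}}

The number $\eta_1(r,\sigma)$ tends to $0$ as $\sigma\to1$. To keep $\eta$ fixed, we treat sums of length close to $X$ by a different argument.

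\begin{lemma}\label{poisson}
If $K\ge1$ and $|\beta|,|\beta'|\le1$, then
\[
\sum_{\substack{\chi,\chi'\in\cG(K)\\ \chi\ne\chi'}}\beta(\chi)\beta'(\chi')\,T_M(\chi\overline{\chi'})\ll K^{3-\delta}M^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $g=(q_\chi,q_{\chi'})$. Write $\chi=\xi\chi_1$ and $\chi'=\xi'\chi_2$, where $\xi,\xi'$ have conductor $g$ and $\chi_i$ has conductor $q_i$. The numbers $g,q_1,q_2$ are pairwise coprime, and $\psi=\chi\overline{\chi'}$ is non-principal modulo $Q=gq_1q_2$. Put $V(x)=x^{-1/2}W(x)$ and $\tau_h(\psi)=\sum_{a\bmod Q}\psi(a)e(ah/Q)$. Poisson summation and Mellin inversion give
\begin{align*}
M^{1/2}T_M(\psi)&=\frac MQ\sum_{h\ne0}\tau_h(\psi)\hat V\Big(\frac{hM}Q\Big)\\
&=\sum_\pm\sum_{h\ge1}\frac{\tau_{\pm h}(\psi)}{2\pi i}\int_{(1+\epsilon)}V_\pm(s)\Big(\frac QM\Big)^{s-1}\frac{\dif s}{h^s}.
\end{align*}
Here $V_\pm$ is the Mellin transform of $\hat V(\pm x)$, which decays rapidly on the line of integration. By the Chinese remainder theorem,
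\[
\tau_h(\psi)=\chi_1(q_2)\overline{\chi_2}(q_1)\cdot\xi\overline{\xi'}(q_1q_2)\,\chi_1(g)\overline{\chi_2}(g)\,\tau_h(\xi\overline{\xi'})\,\tau_h(\chi_1)\,\tau_h(\overline{\chi_2}).
\]
We have $|\tau_h(\xi\overline{\xi'})|\le g$. The last two Gauss sums belong to primitive characters, so each is at most $(K/g)^{1/2}$ in modulus.

Fix $g,\xi,\xi',h$ and $s$. The variables $\chi_1,\chi_2\in\cG(K/g)$ are now linked only by the factor $\chi_1(q_2)\overline{\chi_2}(q_1)$, which also enforces $(q_1,q_2)=1$. The condition $\chi\ne\chi'$ removes at most the single term $q_1=q_2=1$. So Lemma \ref{bilinear} applies. There are $O(g^\epsilon)$ choices of $\xi,\xi'$, and the sum in the lemma is
\[
\ll M^{-1/2}K^{2\epsilon}\sum_{g\le K}g^{1+\epsilon}\cdot\frac Kg\cdot\Big(\frac Kg\Big)^{2-2\delta}\ll K^{3-\delta}M^{-1/2},
\]
on taking $\epsilon=\delta/2$.
\end{proof}

\begin{lemma}\label{long}
If $0<\eta\le\delta/20$, then
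\begin{align}
\langle T_M\rangle&\ll X^{1/2-\delta/4}M^{-1/2},\label{long1}\\
\sum_m\frac{|E(m,1)|}{\sqrt m}W\Big(\frac mM\Big)&\ll\Big(\frac MX\Big)^{1/2}\log^6X+X^{1/2-\delta/4}M^{-1/2}.\label{long2}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{factor} with $U_0=1$ and $U_1=X^{1/2}$. Then $\chi_0$ is trivial, $K_1K_2\ll X$, and $K_1,K_2\le K:=4YX^{1/2}$.

For \eqref{long1}, let $G(\psi)=T_M(\psi)$ if $\psi$ is non-principal, and $G(\psi)=0$ otherwise. Lemma \ref{poisson}, with $\chi=\chi_1$ and $\chi'=\overline{\chi_2}$, gives $X\langle T_M\rangle\ll K^{3-\delta}M^{-1/2}\log^6X$. This suffices, since $Y^3\log^6X\ll X^{\delta/4}$.

For \eqref{long2}, put $B_i(m)=\sum_{\chi\in\cS(K_i)}\beta_i(\chi)\chi(m)$. Opening the square and using Lemma \ref{poisson}, we get
\[
\sum_m\frac{|B_i(m)|^2}{\sqrt m}W\Big(\frac mM\Big)\ll K_i\big(M^{1/2}+K^{2-\delta}M^{-1/2}\big).
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{long2} is
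\[
\ll X^{-1/2}\big(M^{1/2}+K^{2-\delta}M^{-1/2}\big)\log^6X,
\]
which suffices for the same reason.
\end{proof}

Put $\sigma_0=1-\delta/4$ and $\eta_0=\min(\delta/20,\eta_1(r,\sigma_0))$, and take $w=1$ and $X'=2X$. Let $\hat\phi$ be supported in $[-\sigma,\sigma]$, with $\sigma<1$. We split the sum over $m$ in Lemma \ref{explicit} at $X^{\sigma_0}$. The terms $m\le X^{\sigma_0}$ have average $O(\log\log X/\log X)$, by Proposition \ref{moments} with $k=1$, for which $\Delta=0$. For the other terms we sum \eqref{long2} over $X^{\sigma_0}/2\le M\le2X^\sigma$. Their average is
\[
\ll X^{(\sigma-1)/2}\log^6X+X^{-\delta/8}.
\]
As $\hat\phi(0)=\int\phi$, this proves Theorem \ref{onelevel}.

\section{Proof of Theorem \ref{second} and Theorem \ref{nonvan}}

Let $K=(2XY)^{1/2}$. The conductor $q$ of any $\chi\in\cF$ has a divisor between $(q/Y)^{1/2}$ and $(qY)^{1/2}$. Hence $\chi=\chi_1\overline{\chi_2}$, with distinct $\chi_1,\chi_2\in\cS(K)$. By \eqref{dyadic},
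\[
L(\half,\chi)=\sum_{M\le X^2}T_M(\chi)+O(1).
\]
The Cauchy--Schwarz inequality and Proposition \ref{quot}, with $J=\lceil2/\eta\rceil$, now give
\[
\sum_{\chi\in\cF}|L(\half,\chi)|^2\ll K^2Y^4\log^2X\ll XY^6.
\]
This is Theorem \ref{second}.

For Theorem \ref{nonvan}, keep $\sigma_0=1-\delta/4$, put $\sigma=1-\delta/8$, and let $0<\eta\le\min(\delta/20,\eta_1(r,\sigma))$. We use the mollifier
\[
\mathcal M(\chi)=\sum_{l\le Y}\frac{\mu(l)\chi(l)}{\sqrt l}\ll Y^{1/2},
\]
and claim that
\begin{equation}\label{first}
\sum_{\chi\in\cF}L(\half,\chi)\mathcal M(\chi)=\#\cF+o(X).
\end{equation}

Expand $L(\half,\chi)$ by \eqref{dyadic}. By \eqref{long1} with $w(\chi)=\chi(l)$, the terms $M>X^{\sigma_0}$ contribute $O(Y^{1/2}X^{1-\delta/8})=o(X)$. For the remaining terms, M\"obius inversion gives
\[
\mathcal M(\chi)\sum_{M\le X^{\sigma_0}}T_M(\chi)=1+\sum_{Y<m\le X^\sigma}\frac{c(m)\chi(m)}{\sqrt m},
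\]
where $|c(m)|$ is at most the number of divisors of $m$. The class of the pair $(m,1)$ determines the $r$-th power free part of $m$ up to $O(1)$ possibilities. So each class contains $O(N^{1/r})=O(N^{1/3})$ such pairs with $m\le N$. Proposition \ref{mean}, with $w=1$ and $X'=2X$, therefore gives
\[
\sum_{Y<m\le X^\sigma}\frac{|c(m)E(m,1)|}{\sqrt m}\ll Y^{-1/13}.
\]
This proves \eqref{first}.

By \eqref{first}, Lemma \ref{count}, the Cauchy--Schwarz inequality and Theorem \ref{second},
\[
X^2\ll\#\{\chi\in\cF:L(\half,\chi)\ne0\}\cdot Y\cdot XY^6.
\]
Thus $L(\half,\chi)\ne0$ for $\gg X^{1-7\eta}$ members of $\cF$. We take $\eta\le\epsilon/7$ and replace $X$ by $X/2$ to obtain Theorem \ref{nonvan}.

\section{Notes}

Theorems \ref{nlevel}--\ref{second} do not cover the whole of $\cG$. The proof of Proposition \ref{quot} needs a small factor of the conductor at every scale, and it says nothing about prime conductors. On the other hand, that proof does not use the order of the characters. It uses only that there are $O(K)$ primitive characters in the family with conductor at most $K$, and that a factor of a member is again a member.

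The limit $\sigma<1$ comes from the terms $\chi=\chi'$ in Corollary \ref{ratio}. It corresponds to square-root cancellation in the sum over the family, and so a wider range would need a further idea. Theorem \ref{nonvan} also falls short of a positive proportion. For that one would need a mollified second moment with no loss at all, which our induction does not provide.

\end{document}
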